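\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Exact critical exponents of directed negative-weight percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study directed negative-weight percolation, i.e., the minimally weighted set of disjoint
directed loops on a periodic $L\times L$ square lattice. Simulations gave
$\nu_\parallel=1.18(10)$, $\nu_\perp=0.75(6)$, $\beta=1.42(21)$ and $\gamma=0.00(5)$, and left the
hyperscaling relation undecided. For exponential disorder, shared by the two edges leaving a site,
we prove that the finite-size scaling exponents are $\nu_\parallel=3/2$, $\nu_\perp=1$, $\beta=1$
and $\gamma=1/2$, so that hyperscaling holds. In the critical window, with probability tending to
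one, every loop winds exactly once in each direction. The number of loops has mean and variance
$L^{1/3+o(1)}$ and is asymptotically normal. These statements about the loops hold for every
distribution of weights for which a single path obeys two estimates of Kardar-Parisi-Zhang type.
For exponential disorder we also obtain the scaling function of the order parameter.
\end{abstract}

\maketitle

\section{Introduction}

Continuous phase transitions are sorted into universality classes by their critical exponents, and
percolation provides the simplest examples \cite{stauffer}. Giving the links a direction changes
the class and splits the correlation length into two, $\xi_\parallel$ and $\xi_\perp$
\cite{hinrichsen}. Another way to leave standard percolation is negative-weight percolation (NWP)
\cite{melchert}. There the edges carry random weights of both signs, and the objects that percolate
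are the loops of a configuration of minimum total weight.

Norrenbrock, Mkrtchian and Hartmann combined the two modifications \cite{nmh}. From exact ground
states on tori of side up to $L=724$ they estimated the exponents listed in Table~\ref{tab}. They
also noticed that a probe path scales like a directed polymer in a random medium \cite{huse}, which
belongs to the Kardar-Parisi-Zhang (KPZ) class. The two sides of the hyperscaling relation
\begin{equation}
2\beta=\nu_\parallel+\nu_\perp-\gamma \label{hyper}
\end{equation}
came out as $2.84(42)$ and $1.93(21)$, and its validity was left open. We know of no later
determination of these exponents.

More is known about mutually avoiding polymers that do not close. The replica method predicts that
their density rises linearly above threshold \cite{kardar}, and it gives their sample-to-sample
fluctuations \cite{emig}. This line of work has recently been continued numerically \cite{mu} and
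by Bethe ansatz \cite{deluca}. Rigorous results include the exponents of many disjoint optimal
paths in a square \cite{bghh}. Stationary states are known for several polymers on the line
\cite{bld} and for single polymers on a circle \cite{cgs}. Closed loops on a cylinder occur, in a
different solvable model, as Greene invariants of the skew RSK dynamics \cite{ims}. These works do
not cover NWP on the torus, where the optimization also chooses the number and the winding of the
loops.

Here we determine the exponents analytically. The picture behind the proof is simple. An optimal
loop of length $2L$ has width $L^{2/3}$, so the critical torus should consist of about $L^{1/3}$
nearly independent lanes. The obstacle is that a single loop could spiral through all lanes and
couple them. Our main step is to exclude this, using only estimates for one path. For exponential
disorder these estimates are theorems, and our results are unconditional. For the ``Gauss-like''
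weights simulated in Ref.~\cite{nmh} they are the expected KPZ behavior, which we do not prove.

Section~\ref{model} defines the model and two procedures used in the proofs.
Section~\ref{results} states the results, derives them and compares them with the simulations.
Section~\ref{summary} gives a summary.

\section{Model and algorithm \label{model}}

The edges of the periodic $L\times L$ lattice point right or up. A configuration is a set of
directed loops without common sites, and its energy is the sum of its edge weights. Let $\cE$ be
the minimum energy. As ground state we take a minimizer with the fewest edges, so each of its loops
has negative weight. It has $N$ loops, all of them spanning, with total length $l$. The observables
are
\begin{equation}
P_{\rm perc}=P(N\ge1),\qquad P_{\rm node}=\langle l\rangle/L^2,\qquad \chi_L=\Var(l)/L^2 .
\end{equation}
Ref.~\cite{nmh} adds one pinned open path as a probe and reports the same percolation properties
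without it. We treat the version without the path.

The weights are independent and identically distributed, either on the edges or on the sites. In
the second case both edges leaving a site receive its weight. The distribution may depend on $L$.
The \emph{exponential model} has site weights
\begin{equation}
\omega_v=a-X_v,\qquad a=2-\delta,\qquad P(X_v>z)=e^{-z}\quad(z\ge0).
\end{equation}
Up to a positive factor this is $1-\rho X_v$ with $\rho=1/a$. The transition will be found at
$\delta=0$, i.e., $\rho_c=1/2$.

A site $(v_1,v_2)$ has time $t=v_1+v_2$ and lies on the diagonal $u=v_1-v_2$. Each step raises $t$
by one and changes $u$ by $\pm1$; we say that $u$ increases to the right. The torus is covered by
the cylinder $\mathbb Z^2/(L,L)\mathbb Z$, on which $t$ has period $2L$. Any $L$ consecutive
diagonals form one copy of the torus. The \emph{range} of a path is $\max u-\min u$. On the
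cylinder, a \emph{turn} is a path of $2L$ steps, a \emph{ring} is a closed turn, and a
\emph{spiral} is a doubly infinite self-avoiding path $u=U(t)$. For a spiral, $U(t+2L)-U(t)$ is even
and nonzero and changes by at most two per step, so it has a fixed sign.

Unrolling the time circle turns a family of disjoint rings or spirals into ordered paths
$U_i(t)<U_{i+1}(t)$ with $U_i(t+2L)=U_{i+m}(t)$. The \emph{flux} $m$ is the net number of occupied
edges leading from one diagonal to the next on its right. A configuration on the torus with $m=0$
lifts to rings. Then each loop winds once in each lattice direction, and $l=2LN$. For $m\ne0$ it
lifts to spirals. Our first procedure is the usual uncrossing of planar paths.

\begin{lemma}\label{sort}
Superpose $n$ such families, with total flux $m$, and count edges with multiplicity. If $m=0$, the
edges can be regrouped into $n$ families of disjoint rings. If $m=n$, they can be regrouped into
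$n$ spirals running to the right.
\end{lemma}

\emph{Proof.} At each time, list the positions $V_i(t)$ of all unrolled paths in weakly increasing
order. They have equal parity, so two paths can exchange order only at a common site. The labels
can therefore be chosen so that the $V_i$ are paths with the original edges. Then
$V_i(t+2L)=V_{i+m}(t)$. No site is used more than $n$ times, so $V_i<V_{i+n}$. The residue classes
of $i$ modulo $n$ give the claim. $\square$

The second procedure is a transfer algorithm. It finds the optimal rings of the exponential model
on a long cylinder with independent weights. We put $s=2La$.

(1) A \emph{cut} is a closed path on the dual lattice with $L$ steps up and $L$ steps right. We
call the $2L$ edges it crosses slots, and number them periodically against the direction of time. A
slot holds a particle if it is an occupied horizontal edge or an empty vertical edge. Rings cross
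the cut equally often in both directions, so there are $L$ particles,
$J=\{j_1<\dots<j_L\}$ with $j_L<j_1+2L$. Let $E(J)$ be the minimum weight of the occupied sites
left of the cut, given $J$, and set
\begin{equation}
\phi(J)=E(J)-\sum_{v\ {\rm left\ of\ cut}}\omega_v+a\sum_r j_r .\label{phi}
\end{equation}
Since $j_1$ and $j_1+2L$ are the same slot,
\begin{equation}
\phi(j_2,\dots,j_L,j_1+2L)=\phi(j_1,\dots,j_L)+s .\label{period}
\end{equation}

(2) The cut is moved across a site $v$. Before the move, slots $j$ and $j+1$ are the vertical edge
leaving $v$ and the horizontal edge entering it. Afterwards they are the horizontal edge leaving
$v$ and the vertical edge entering it. If $v$ is occupied, neither slot changes its content. If $v$
is empty, a particle hops from $j$ to $j+1$. Hence
\begin{equation}
\phi(J)\to\min\{\phi(J),\ \phi(J^-)+X_v\}\label{move}
\end{equation}
whenever $J$ contains $j+1$ but not $j$ (modulo $2L$), where $J^-$ is the state before the hop. All
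other values are unchanged.

(3) Suppose slots $1,\dots,L$ are the vertical ones, so that the cut follows two sides of an
$L\times L$ block. Then $L^2$ moves carry it across the block, and none of them acts on the pair
$(0,1)$. The new cut has the same shape, with the slots shifted by $L$, and the procedure is
repeated.

\section{Results \label{results}}

The exponents of Ref.~\cite{nmh} are defined by the finite-size scaling form
\begin{equation}
y(L,\delta)=L^{-b\,\theta/\nu}f(\delta L^{\theta/\nu}),\qquad
\theta/\nu=\theta_\parallel/\nu_\parallel=\theta_\perp/\nu_\perp .\label{fss}
\end{equation}
Here $b=\beta$ for $P_{\rm node}$ and $b=-\gamma$ for $\chi_L$. At the critical point,
$\xi_\parallel\sim L^{\theta_\parallel}$ and $\xi_\perp\sim L^{\theta_\perp}$.

We first state what is needed about a single path in the infinite plane. Let $T(t,d)$ be the minimum
weight of a path from the origin with $t$ steps that ends on the diagonal $d$. The conditions, for
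large $L$, are the following.

(A) For every $K$ there are $c,C>0$ such that, for each admissible $t$ and $d$, with probability at
least $1-L^{-K}$,
\begin{align*}
T(t,d)&\ge c\,d^2/L-CL^{1/3}\ln L &&\text{if } t\le L/2,\\
T(t,d)&\le CL^{1/2} &&\text{if } t=\lfloor L/2\rfloor,\ |d|\le3L^{3/4}.
\end{align*}

(B) For some $c>0$, each of two events has probability at least $c$. The first is that all paths
of $2L$ steps starting at $t=0$, $|u|\le cL^{2/3}$ have weight at least $L^{1/3}$. The second is
$T(2L,0)<0$.

These conditions say that the optimal energy per step vanishes, that tilting has a quadratic cost,
and that the energy fluctuates on the scale $L^{1/3}$.

\begin{theorem}\label{general}
Assume (A) and (B). For every $K$, with probability $1-O(L^{-K})$, all loops of the ground state
are rings of range $O(L^{2/3}\sqrt{\ln L})$. Moreover,
\begin{equation}
\langle N\rangle=L^{1/3+o(1)},\quad \Var N=L^{1/3+o(1)},\quad
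P_{\rm node}=L^{-2/3+o(1)},\quad \chi_L=L^{1/3+o(1)} .
\end{equation}
The variable $(N-\langle N\rangle)/\sqrt{\Var N}$ is asymptotically standard normal, and
$P_{\rm perc}\to1$.
\end{theorem}

For the second result, let $G$ be the largest sum along a shortest lattice path between opposite
corners of an $L\times L$ array of independent unit exponentials. Put $F(s)=P(G\le s)$ and
$g=sF'(s)/F(s)$. Let $q$ be the Hastings-McLeod function, the solution of $q''=xq+2q^3$ with
$q\sim{\rm Ai}$ at $+\infty$.

\begin{theorem}\label{exact}
Consider the exponential model.

(a) If $x=-2^{-1/3}\delta L^{2/3}$ is fixed, then (A) and (B) hold, and
\begin{equation}
\langle\cE\rangle=-g\,\big[1+O(L^{-1/3}\sqrt{\ln L})\big],\qquad
L^{2/3}P_{\rm node}\to2^{1/3}q(x)^2,\qquad
L^{-1/3}\langle N\rangle\to2^{-2/3}q(x)^2 .\label{scaling}
\end{equation}

(b) For fixed $\delta<0$, $P_{\rm perc}\to0$, and for fixed $\delta\ge0$, $P_{\rm perc}\to1$. For
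small fixed $\delta>0$, every limit point of $P_{\rm node}$ as $L\to\infty$ equals
$\delta/2+O(\delta^{5/4})$.
\end{theorem}

Comparison with Eq.~(\ref{fss}) gives $\theta/\nu=2/3$, $\beta=1$ and $\gamma=1/2$. Part (b)
confirms $\beta=1$ in the thermodynamic limit. We read the correlation lengths from the loops,
whereas Ref.~\cite{nmh} used the probe path; $\beta$ and $\gamma$ do not depend on this choice. The
loops have length $2L$ and mean spacing $L/\langle N\rangle\propto L^{2/3}$, which also bounds
their range up to a factor $O(\sqrt{\ln L})$. Thus $\theta_\parallel=1$ and $\theta_\perp=2/3$, so
that $\nu_\parallel=3/2$ and $\nu_\perp=1$. Both sides of Eq.~(\ref{hyper}) equal two.

\begin{table}[h]
\caption{Exponents of directed NWP in two dimensions.\label{tab}}
\begin{tabular}{l|cccc}
 & $\nu_\parallel$ & $\nu_\perp$ & $\beta$ & $\gamma$\\ \hline
simulation, Gauss-like weights \cite{nmh} & 1.18(10) & 0.75(6) & 1.42(21) & 0.00(5)\\
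exact, exponential model & $3/2$ & $1$ & $1$ & $1/2$
\end{tabular}
\end{table}

\medskip\noindent\textbf{Typical disorder.}
We now prove Theorem~\ref{general}. Fix a large $K$ and call an event \emph{typical} if it fails
with probability $O(L^{-K})$. A path of at most $L/2$ steps does not feel the periodicity. By a union
bound, the inequalities (A) therefore typically hold for all endpoints on the torus at once.

Take a path $\mathcal P$ with at most $2L$ steps and range $R$. Cut it at its two extreme
diagonals, and further into at most seven pieces of at most $L/2$ steps. Their displacements obey
$\sum d_i^2\ge R^2/7$. So typically all such paths have weight
\begin{equation}
\omega(\mathcal P)\ge\Lambda\,(2R^2/W^2-1),\qquad
\Lambda=C_1L^{1/3}\ln L,\quad W=\lceil C_2L^{2/3}\sqrt{\ln L}\,\rceil .\label{path}
\end{equation}
Call $\mathcal P$ \emph{narrow} if $R<W$. By Eq.~(\ref{path}), negative turns are narrow and weigh
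at least $-\Lambda$.

Divide the torus into $n_c=L^{1/3-o(1)}$ \emph{cells}, each consisting of between $3W$ and $6W$
consecutive diagonals. A narrow path touching the central diagonal, or center, of a cell stays in
that cell. A cell is \emph{blocked} if every ring inside it weighs at least $L^{1/3}$.

Consider the turns inside three consecutive cells that start at a given time. Their starting sites
are covered by $O(\sqrt{\ln L})$ intervals as in (B). The first event of (B) is increasing in the
weights. By the Harris inequality \cite{harris}, all these turns weigh at least $L^{1/3}$ with
probability at least
\begin{equation}
p=e^{-C_3\sqrt{\ln L}}=L^{-o(1)} .\label{p}
\end{equation}
In particular, each cell is blocked with probability at least $p$. Put
$M=\lceil(\ln L)^2/p\rceil=L^{o(1)}$. Since $(1-p)^M\le e^{-(\ln L)^2}$, two more properties are
typical:

(i) Among any $M$ consecutive cells, one is blocked.

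(ii) No three consecutive cells contain $M$ negative turns that start at the same time and whose
edges leave disjoint sets of sites.

Property (i) follows from the independence of the cells, and (ii) from the van den Berg-Kesten
inequality \cite{bk}. Barriers and disjoint occurrence were used in a similar way for geodesics in
Refs.~\cite{bss,bhs}.

\medskip\noindent\textbf{Winding of the loops.}
Group the cells into at most $L^{1/4}$ \emph{strips} of width between $L^{3/4}$ and $2L^{3/4}$. Let
$B_j$ be the number of blocked cells in strip $j$, and $S_j$ the minimum energy of disjoint rings
inside it. A rightward \emph{crossing} is a self-avoiding path that starts on the first diagonal of
the strip and stays in the strip until its last step, which leaves on the right. Let $A_j^+$ be the
minimum weight of such a crossing, and $A_j^-$ that of a leftward one. We claim that typically
\begin{equation}
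A_j^++A_j^-\ge2S_j+L^{1/3}B_j-4\Lambda .\label{sym}
\end{equation}

To see this, continue the two optimal crossings in straight lines outside the strip. This gives
spirals of flux $+1$ and $-1$, which Lemma~\ref{sort} regroups into two families of disjoint rings.
Only two occupied edges enter the strip. Hence the edges of the crossings now form rings inside the
strip and at most two arcs, each of at most $2L$ steps. Every blocked center is visited by one of
these rings or arcs.

A ring or arc of range $R\ge W$ visits at most $1+R/(2W)$ centers. By Eq.~(\ref{path}) it weighs at
least $L^{1/3}$ for each of them. A narrow ring visiting a blocked center weighs at least
$L^{1/3}$. A narrow arc visits at most one center and weighs at least
$-\Lambda\ge L^{1/3}-2\Lambda$. The rings that visit no blocked center weigh at least $S_j$ in each
family. Adding up proves Eq.~(\ref{sym}).

Next we bound the individual terms. By (ii), $0\ge S_j\ge-L^{5/12+o(1)}$. By (A), some path of
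$\lfloor L/2\rfloor$ steps passes through the strip with weight $O(L^{1/2})$. Removing an initial
and a final piece leaves a crossing and raises the weight by at most $2\Lambda$. Together with
Eq.~(\ref{sym}), this shows that typically $|A_j^\pm|\le C_4L^{1/2}$.

The differences $A_j^+-A_j^-$ are independent, and by reflection they are symmetric in law. We
truncate them at $\pm2C_4L^{1/2}$ and apply Hoeffding's inequality. This shows that typically
$|\sum_j(A_j^+-A_j^-)|\le L^{5/8}\ln L$. By (i), $\sum_jB_j\ge\lfloor n_c/M\rfloor$. Hence,
for both signs and large $L$,
\begin{equation}
\sum_j(A_j^\pm-S_j-M\Lambda)\ge L^{2/3-o(1)}-L^{5/8}\ln L-L^{7/12+o(1)}>0 .\label{gap}
\end{equation}

Now let $V$ be any spiral running to the right on the periodic cover of the torus. Let $\tau_j$ be
the time at which it first reaches strip $j$, whose first diagonal is $u_j$. Let $\tau_j'$ be the
last time before $\tau_{j+1}$ at which it enters that strip. The piece from $\tau_j'$ to
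$\tau_{j+1}$ is a crossing. Divide the piece from $\tau_j$ to $\tau_j'$ into successive turns and
a remainder. For $k\ge0$ we have $V(\tau_j+2Lk)\ge u_j\ge V(\tau_j'-2Lk)$, so each of these turns
touches $u_j$. By (ii), fewer than $M$ of them are negative, and the piece weighs at least
$-M\Lambda$. Averaged over many periods of the cover, the spiral therefore weighs at least
$\sum_j(A_j^+-M\Lambda)$ per period.

Suppose the ground state has flux $m\ge1$. Superpose it with $m-1$ copies of the optimal rings of
all strips. By Lemma~\ref{sort} the result consists of $m$ spirals, so
\begin{equation}
\cE+(m-1)\sum_jS_j\ge m\sum_j(A_j^+-M\Lambda).
\end{equation}
Since $\cE\le\sum_jS_j$, this contradicts Eq.~(\ref{gap}). Negative flux is excluded in the same
way. So the ground state typically consists of rings, and they are narrow because they are negative.

\medskip\noindent\textbf{Number of loops and susceptibility.}
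Let $N^\circ$ be the number of loops in the ground state when only narrow rings are allowed. No
negative narrow ring touches a blocked center. This problem therefore splits into separate problems
between consecutive blocked centers.

If cell $i$ and one of the next $M$ cells are blocked, let $N_i$ be the number of rings between the
center of $i$ and the next blocked center, truncated at $M^2$. Otherwise put $N_i=0$. By (i), (ii)
and the previous step, typically
\begin{equation}
N=l/(2L)=N^\circ=\textstyle\sum_iN_i .
\end{equation}
All four quantities are at most $L$, so their means and variances agree up to $o(1)$. Since $N_i$
depends only on the cells $i,\dots,i+M$, the mean is at most $n_cM^2$ and the variance at most
$n_c(2M+1)M^4$. Both bounds are $L^{1/3+o(1)}$.

For the lower bounds, form $\lfloor n_c/3\rfloor$ disjoint triples of consecutive cells. Call a
triple closed if its outer cells are blocked, and then let $Z$ be the number of rings between their
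centers. By (A) and the second event of (B), the middle cell contains a negative narrow ring with
probability at least $c/2$. This forces $Z\ge1$, whatever the other weights are. Thus
$\langle N^\circ\rangle\ge\lfloor n_c/3\rfloor p^2c/2$.

Now condition on all weights except those in the middle cells of closed triples. Then $N^\circ$ is
a constant plus a sum of independent variables $Z$. Each has conditional variance at least
$P(Z=0)P(Z\ge1)\ge(c/2)P(Z=0)$, where the probabilities are conditional too. By Eq.~(\ref{p}), a
triple is closed and has $Z=0$ with probability at least $p$. Averaging gives
$\Var N^\circ\ge\lfloor n_c/3\rfloor\,pc/2=L^{1/3-o(1)}$.

Finally, take a sum of $n$ variables bounded by $B$, with a dependency graph of degree $D$ and total
variance $\sigma^2$. After standardization, its distribution function is within
$O[(nD^2B^3/\sigma^3)^{1/2}]$ of the normal one \cite{baldi}. For $\sum_iN_i$ this is
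$L^{-1/12+o(1)}$. Chebyshev's inequality gives $P_{\rm perc}\to1$. This proves
Theorem~\ref{general}. $\square$

\medskip\noindent\textbf{Critical point of the exponential model.}
Let $G_{n,n'}$ be defined like $G$, for an $n\times n'$ array. We use the following known results.
\begin{itemize}
\item For $0<z<z+h<1$,
$\ln\langle e^{hG_{n,n'}}\rangle\le\int_z^{z+h}[n/\zeta+n'/(1-\zeta)]\,d\zeta$. This follows from
an identity of Rains, see Proposition 2.1 of Ref.~\cite{ejs}.
\item If $n$ and $n'$ are of order $L$, then
$P(G_{n,n'}<(\sqrt n+\sqrt{n'})^2-zL^{1/3})\le Ce^{-cz^3}$ \cite{lr}.
\item $G$ is distributed as the largest of $L$ positive eigenvalues with joint density proportional
to $\prod_{i<j}(\lambda_i-\lambda_j)^2e^{-\sum\lambda_i}$, and
$F(4L+2^{4/3}L^{1/3}x)\to F_2(x)$ \cite{johansson}. The Tracy-Widom law satisfies
$(\ln F_2)'(x)=\int_x^\infty q^2$ \cite{tw}.
\item The rescaled height of the totally asymmetric exclusion process with flat initial data
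converges locally uniformly in law to the Airy$_1$ process \cite{mqr}. The limit is continuous, and
its one-point law has full support.
\end{itemize}

We have $T(t,d)=at-G_{n,n'}+X$, where $n+n'=t+2$, $n-n'=d$, and $X$ belongs to the last site. Put
$\zeta=1/2+\eta$. For $|\eta|\le1/4$ and $t\le L/2$, the above integrand is at most
$2t+4-4d\eta+16L\eta^2$. We choose $h=L^{-1/3}$ and center the interval at $\eta=d/(8L)$. Markov's
inequality then gives
\begin{equation}
P\big(T(t,d)<d^2/(4L)-\delta t-zL^{1/3}\big)\le Ce^{-z}.\label{tail}
\end{equation}
For fixed $x$ this is the first part of (A). The second part follows from the lower-tail bound and
$(\sqrt n+\sqrt{n'})^2\ge2(n+n')-d^2/(n+n')$.

For (B), note that $s=4L+2^{4/3}L^{1/3}x$. Hence $P(T(2L,0)<0)\ge1-F(s)\to1-F_2(x)>0$. After
reversing the paths, the first event of (B) bounds the last-passage times from a line to an interval
by $s-L^{1/3}$. Equivalently, the rescaled height of the flat exclusion process at that time stays
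below a fixed level on an interval of length proportional to $c$. For small $c$ this has positive
limiting probability. So (B) holds.

For fixed $\delta<0$, Eq.~(\ref{tail}) shows that typically all paths of between $L/4$ and $L/2$
steps are positive. Every loop is a concatenation of such paths, so $P_{\rm perc}\to0$. At
$\delta=0$, Theorem~\ref{general} gives $P_{\rm perc}\to1$, and $P_{\rm perc}$ increases with
$\delta$.

\medskip\noindent\textbf{Energy on the cylinder.}
Let $S(n)$ be the minimum energy of disjoint rings in $n$ consecutive diagonals of the cylinder with
independent weights. We show that, for all $L\ge2$ and $s>0$,
\begin{equation}
\lim_{n\to\infty}\langle S(n)\rangle/n=-g/L .\label{cyl}
\end{equation}
To this end we find the stationary state of the transfer algorithm, in the spirit of the Burke
property for one path \cite{bcs}. The polytope that appears is a form of the one which links
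rectangular tableaux to the Grassmannian \cite{frieden}. We derive the properties we need.

Let $I_i=\{i-L+1,\dots,i\}$. For $0\le r,k\le L$, let $J_i(r,k)$ be $I_i$ with its $r$ lowest
particles moved down by $k$, and put $\phi_i(r,k)=\phi(J_i(r,k))$. By Eq.~(\ref{period}), the border
of the table $\phi_i$ consists of the values $\phi(I_j)$ for all $j$ modulo $2L$, up to multiples of
$s$. In the interior,
\begin{equation}
\phi_i(r,k)+\phi_{i-1}(r,k)=\min\{\phi_i(r-1,k)+\phi_{i-1}(r+1,k),\
\phi_i(r,k+1)+\phi_{i-1}(r,k-1)\}\label{pl}
\end{equation}
for every $\phi$ that is generated by moves (\ref{move}) from one initial particle configuration.

Indeed, take column vectors $e_j\in\mathbb R^L$ with $e_{j+2L}=(-1)^{L-1}\epsilon^se_j$. Initially
let them be unit vectors at the particles and zero elsewhere. The operation
$e_{j+1}\to e_{j+1}+\epsilon^Xe_j$ adds $\epsilon^X\Delta(J^-)$ to the minor $\Delta(J)$. So
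$\Delta(J)$ is a sum of powers of $\epsilon$ with positive coefficients, and its lowest exponent is
$\phi(J)$. The six sets in Eq.~(\ref{pl}) share $L-2$ particles. Each also contains two of the
positions $i-L-k<i-L+r-k<i-L+r<i$. The Pl\"ucker identity
$\Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}$ for these positions gives
Eq.~(\ref{pl}).

By a \emph{state} we mean a real function on the sets $J_i(r,k)$ that obeys Eqs.~(\ref{period}) and
(\ref{pl}), up to an additive constant. For a chosen $i$, define an $L\times L$ array $Y$ by
\begin{equation}
\phi(I_i)-\phi_i(r,k)=\sum_{r'\le r,\ k'\le k}Y_{r'k'} .\label{chart}
\end{equation}
Let $G(Y)$ be the largest sum of $Y$ along a shortest path from $(1,L)$ to $(L,1)$. Let
$I_j^+=J_{j+1}(L-1,1)$ be $I_j$ with its top particle advanced by one. Let $\Omega$ be the set of
states with $\phi(I_j^+)\ge\phi(I_j)$ for all $j$.

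\begin{lemma}\label{coords}
For each $i$, Eq.~(\ref{chart}) is a bijection between states and real arrays. The measure $dY$ does
not depend on $i$, and $\Omega=\{Y\ge0,\ G(Y)\le s\}$.
\end{lemma}

\emph{Proof.} Equation~(\ref{pl}) converts the interior of $\phi_i$ into that of $\phi_{i-1}$ entry
by entry, with $r$ decreasing and $k$ increasing. Each step replaces one coordinate $z$ by a
function of the others minus $z$. So one table determines the state, and the conversion preserves
volume. The passage from a table to $Y$ is unimodular.

By translation we may take $i=2L$. Given $Y$, start with particle $r$ at position $r$. Call its
step from $L+r-k$ to $L+r-k+1$ the hop $(r,k)$. Apply a move (\ref{move}), also labeled $(r,k)$, to
this pair of slots with cost $Y_{rk}$. Order the moves so that $(r,k)$ follows $(r+1,k)$ and
$(r,k+1)$. The hop $(r,k)$ can then be made in a move $(r-n,k-n)$ with $n\ge0$. The only constraint
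is that its delay $n$ is at least that of the hops $(r+1,k)$ and $(r,k+1)$.

Hops with $r=1$ or $k=1$ cannot be delayed, and neither can their predecessors. This fixes all hops
that lead to $J_{2L}(r,k)$. So the resulting state satisfies Eq.~(\ref{chart}), and every array
occurs.

For $j\not\equiv0$ modulo $2L$, the set $I_j^+$ needs one more hop than $I_j$, namely $(L,k)$ or
$(r,L)$, and its delay is free. Thus $\phi(I_j^+)-\phi(I_j)$ is the minimum of $Y$ on a diagonal of
the array. Every diagonal occurs, so these inequalities say $Y\ge0$. By Eq.~(\ref{period}),
$\phi(I_{2L}^+)$ is $s$ plus the cost of all hops with $r,k\ge2$. Their delays are 0 or 1, and the
unused moves form an arbitrary shortest path from $(1,L)$ to $(L,1)$. Hence
$\phi(I_{2L}^+)-\phi(I_{2L})=s-G(Y)$. $\square$

\begin{lemma}\label{stat}
Put $w_j=\phi(I_{j+L})-\phi(I_{j+L-1})$. For a cut whose horizontal slots form the set $H$ (modulo
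$2L$), let $\mu_H$ be the probability measure on $\Omega$ proportional to
$\exp(-\sum_{j\in H}w_j)\,dY$. A move (\ref{move}) maps $\mu_H$ to the measure of the new cut.
\end{lemma}

\emph{Proof.} By Lemma~\ref{coords} we may assume that the move acts on the slots $(L,L+1)$, and use
$i=2L$. The move replaces $L+1$ by $L$ in $H$. In the table $\phi_{2L}$ it changes only
$\phi(I_{2L})$. So it replaces $y=Y_{11}$ by $\min(y,X_v)$ and leaves the other coordinates alone.

Fix these other coordinates. Only one shortest path from $(1,L)$ to $(L,1)$ contains $(1,1)$, so $y$
ranges over $[0,y_*]$ with $y_*=s-\sum_{r>1}Y_{r1}-\sum_{k>1}Y_{1k}$. Among the $w_j$, only
\[
w_L=\sum_rY_{r1}\qquad\text{and}\qquad w_{L+1}=s-\sum_kY_{1k}
\]
depend on $y$. They are exchanged by $y\to y_*-y$, so the two measures give the same mass to this
interval. The conditional density of $y$ is proportional to $e^{y}$ for the old cut and to $e^{-y}$
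for the new one. The claim follows from
\[
P\big(\min(y,X_v)>z\big)=e^{-z}\,\frac{e^{y_*}-e^z}{e^{y_*}-1}
=\frac{e^{-z}-e^{-y_*}}{1-e^{-y_*}} .\qquad\square
\]

We now run the algorithm from a state drawn from $\mu_H$, realized as in the proof of
Lemma~\ref{coords}. Compared with a closed boundary, this changes the mean energy by an amount that
is bounded in the number of blocks. Indeed, every pair of neighboring slots is acted on within two
blocks, so any particle configuration can be reached from any other within a bounded number of
blocks.

In step (3), the configuration with no occupied slot is $I_L$ before the block and $I_{2L}$ after it.
The value $\phi(I_L)$ does not change during the sweep. Afterwards $H=\{1,\dots,L\}$ and
\[
\phi(I_{2L})-\phi(I_L)=\sum_{j\in H}w_j=\sum_{r,k}Y_{rk} .
\]
By Lemmas~\ref{coords} and \ref{stat}, $Y$ is then an array of unit exponentials conditioned on
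$G\le s$. By Eq.~(\ref{phi}), the mean energy per block is
\[
\big\langle\textstyle\sum Y\,\big|\,G\le s\big\rangle+(a-1)L^2-aL^2
=\big\langle\textstyle\sum Y\,\big|\,G\le s\big\rangle-L^2=-g .
\]
The last equality follows by differentiating
$F(s)=s^{L^2}\int_{Y\ge0,\,G(Y)\le1}e^{-s\sum Y}dY$. Each block advances the cut by $L$ diagonals,
which proves Eq.~(\ref{cyl}).

\medskip\noindent\textbf{Order parameter.}
Divide the cylinder into pieces of $L$ diagonals, with a uniformly random offset. A narrow ring is
cut with probability at most $W/L$. A negative ring that is not narrow starts at a given site with
probability $O(L^{-K})$. By the Cauchy-Schwarz inequality, such rings and other atypical events
contribute $o(1)$ to the mean energy per piece. With Eq.~(\ref{cyl}) and subadditivity we get
\begin{equation}
-g\le\langle S(L)\rangle\le-(1-W/L)\,g+o(1).\label{cut1}
\end{equation}
On the torus, let $\bar S$ be the average of $S(L)$ over the $L$ offsets, so that $\cE\le\bar S$.
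Take any family of disjoint rings on the periodic cover, with mean energy $e$ per period. Dropping
its nonnegative rings and cutting as above shows that typically
\begin{equation}
\bar S\le(1-W/L)\,e .\label{cut2}
\end{equation}

For fixed $x$, Theorem~\ref{general} allows us to take $e=\cE$. Hence
$\langle\cE\rangle=-g[1+O(W/L)]+o(1)$. Since $G(Y)$ is convex, $\ln F$ is concave \cite{prekopa}.
When concave functions converge to a differentiable limit, so do their derivatives. Therefore
\begin{equation}
\lim L^{-2/3}\langle\cE\rangle=-\lim L^{-2/3}g=-2^{2/3}\int_x^\infty q^2 .
\end{equation}
The function $\langle\cE\rangle$ is itself concave in $\delta$, with slope $-\langle l\rangle$. So
we may differentiate once more. Together with $\langle N\rangle=\langle l\rangle/(2L)+o(1)$, this
gives Eq.~(\ref{scaling}).

For small fixed $\delta>0$, Eq.~(\ref{tail}) gives Eq.~(\ref{path}) with $\Lambda=O(\delta L)$ and
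$W=O(\sqrt\delta\,L)$. Equations~(\ref{cut1}) and (\ref{cut2}) hold with this $W$. Let $\cE^+$ and
$\cE^-$ be the minimum energies for nonnegative and nonpositive flux, attained at fluxes $m_+$ and
$-m_-$. Superpose $m_-$ copies of the first minimizer and $m_+$ copies of the second.
Lemma~\ref{sort} then shows that Eq.~(\ref{cut2}) holds with $e=\max(\cE^+,\cE^-)$. If one of the
fluxes vanishes, this is immediate.

The variables $\cE^\pm$ have equal means by reflection, and variances at most $L^2$ by the
Efron-Stein inequality. Since $\cE=\min(\cE^+,\cE^-)$, we obtain
$\langle\cE\rangle=-g[1+O(\sqrt\delta)]+O(L)$.

Rescaling the eigenvalue integral for $F$ gives
$g=L^2-\langle\sum\lambda_i\mid\lambda_{\max}\le s\rangle$. With $\kappa=s/L=4-2\delta$, the
conditioned density of $z=\lambda/L$ tends to the equilibrium measure \cite{coulomb}
\[
\frac{2+\kappa/2-z}{2\pi\sqrt{z(\kappa-z)}},\qquad0<z<\kappa .
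\]
Its mean is $\kappa/2-\kappa^2/16$, so $g/L^2\to(1-\kappa/4)^2=\delta^2/4$. All limit points of
$\langle\cE\rangle/L^2$ are thus $-\delta^2/4+O(\delta^{5/2})$. By concavity, difference quotients
with step $\delta^{5/4}$ give $P_{\rm node}=\delta/2+O(\delta^{5/4})$ in the limit. This completes
the proof of Theorem~\ref{exact}. $\square$

\medskip\noindent\textbf{Comparison with the simulations.}
Ref.~\cite{nmh} found $\theta_\parallel/\nu_\parallel\approx0.70$ and
$\theta_\perp/\theta_\parallel\approx0.64$, both close to our value $2/3$. The main difference is
that $P_{\rm perc}$ and $\langle N\rangle$ were collapsed there as dimensionless quantities. By
Theorem~\ref{general}, $P_{\rm perc}\to1$ and $\langle N\rangle\to\infty$ throughout the critical
window.

Equation~(\ref{scaling}) indicates why this is hard to see. With $q(0)\approx0.367$ it gives
$\langle N\rangle\sim0.085\,L^{1/3}$ at the critical point. This leading term is only $0.54$ at
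$L=256$ and $0.76$ at $L=724$. With so few loops one expects $l$ to be of order $L$, which mimics
$\beta\theta/\nu=1$ and $\gamma=0$. These are the values that were measured.

\section{Summary \label{summary}}

We have determined the critical behavior of directed NWP on the torus for exponential site disorder.
The threshold is $\rho_c=1/2$, and the exponents are $\nu_\parallel=3/2$, $\nu_\perp=1$, $\beta=1$
and $\gamma=1/2$. They satisfy the hyperscaling relation (\ref{hyper}). In the critical window,
spiraling loops are suppressed, and the ground state consists of $L^{1/3+o(1)}$ rings whose number
has Gaussian fluctuations. The scaling function of the order parameter is $2^{1/3}q^2$.

The selection of the winding and the fluctuation results use only conditions (A) and (B). We have
not proved these for the Gauss-like edge weights of Ref.~\cite{nmh}. If they hold there, as KPZ
universality predicts, the critical susceptibility of that model also diverges as $L^{1/3+o(1)}$,
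and the measured $\gamma=0$ is a finite-size effect. The exponent $\tau$ of the pinned probe path
remains open.

\end{document}
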